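\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\III}{III}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\fwm}{A^{\star}_{\rm wm}(\Gamma)}
\newcommand{\conj}{\simeq_{\rm C}}
\newcommand{\oeq}{\simeq_{\rm OE}}
\newcommand{\vneq}{\simeq_{\rm vNE}}
\newcommand{\isog}{\simeq^{\Gr}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\title[Von Neumann equivalence is not Borel: a short proof]{A short proof that
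conjugacy, orbit equivalence and von Neumann equivalence are not Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Epstein and T\"ornquist: for a countable
group with a non-abelian free normal subgroup, conjugacy of free weakly mixing
probability measure preserving actions is complete analytic, while orbit
equivalence and von Neumann equivalence are analytic and not Borel. The free
subgroup need not be normal. We code a graph into the rotation numbers of a
single group element, so that neither cohomology nor cocycle superrigidity is
needed, and we replace the forcing argument of the original proof by one
paragraph. The corresponding result for factors of type $\II_1$, $\II_\infty$
and $\III_\lambda$ comes out of the same proof.
\end{abstract}

\maketitle

\section{Introduction}

The probability measure preserving (p.m.p.) actions of a countable group
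$\Gamma$ are usually compared in one of three ways. Two actions are
\emph{conjugate} if some isomorphism of the measure spaces intertwines them,
\emph{orbit equivalent} if some isomorphism carries orbits onto orbits, and
\emph{von Neumann equivalent} if their crossed products
$L^\infty(X)\rtimes\Gamma$ are isomorphic. For free actions each of these
implies the next. The following problem asks how hard they are to decide.

\begin{problem}[Kechris {\cite[18.(IVb)]{kechris10}}]
Are these relations Borel on the free ergodic p.m.p.\ actions of $\Gamma$?
\end{problem}

For $\Gamma=\Z$, Hjorth \cite{hjorth} showed that conjugacy is not Borel if
non-ergodic actions are allowed, and Foreman, Rudolph and Weiss \cite{frw}
showed that it is complete analytic on the ergodic ones. Foreman and Weiss
\cite{fw} carried the latter result over to groups that map onto $\Z$. Our
subject is the following three theorems of Epstein and T\"ornquist
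\cite[Theorems 1.2--1.4]{et}. The first two are stated there for groups with a
non-abelian free \emph{normal} subgroup.

\begin{theorem}\label{t.conj}
If a countable group $\Gamma$ contains $\F_2$, then conjugacy of its free
weakly mixing p.m.p.\ actions is complete analytic, hence not Borel.
\end{theorem}

\begin{theorem}\label{t.oe}
If a countable group $\Gamma$ contains $\F_2$, then orbit equivalence and von
Neumann equivalence of its free weakly mixing p.m.p.\ actions are analytic and
not Borel.
\end{theorem}

\begin{theorem}\label{t.factors}
For each of the types $\II_1$, $\II_\infty$ and $\III_\lambda$,
$0\leq\lambda\leq1$, isomorphism of separably acting factors of that type is
analytic and not Borel in the Effros Borel structure.
\end{theorem}

The proof in \cite{et} has three steps. A countable abelian group is first
recovered from an action by means of a relative $1$-cohomology group, which is
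computed using Popa's cocycle superrigidity theorem. A theorem of Ioana
\cite{ioana} then shows that only countably many of these actions can be von
Neumann equivalent to a given one. Finally, Stern's forcing absoluteness is used
to show that this countable ambiguity cannot make the relation Borel. Gardella
and Lupini \cite{gl} later proved that the three relations are not Borel for
every non-amenable group, a generality that we do not attempt. Their argument,
including the shorter one for groups containing $\F_2$ in \cite[\S2]{gl}, again
computes relative cohomology groups, through an extension of Popa's theorem to
triples of groups.

What is new here is the proof. We replace the first step by a use of the mean
ergodic theorem. One element of an ergodic action may be far from ergodic, and
we let it rotate tori by angles that spell out a randomly labelled copy of a
given graph. The idea of coding a countable structure into a non-ergodic
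transformation is Hjorth's \cite{hjorth}; our point is that such a code can be
made to survive co-induction. We replace the third step by the observation that
countable sets are null. The second step remains Ioana's separability argument,
which descends from \cite{connes,gp}. We prove it in full, in a form that also
gives Theorem~\ref{t.factors}. Apart from textbook material, the three theorems
then rest on two classical results: relative property (T) for $\Z^2$ in
$\Z^2\rtimes\F_2$, and the completeness of graph isomorphism.

In \S2 we fix notation and state the reductions behind the theorems. The
invariant is defined in \S3 and computed in \S4. Countable-to-1 reductions are
treated in \S5, and the theorems are proved in \S6. The last subsection, on
which nothing else depends, recovers a technical variant of
Theorem~\ref{t.conj} from \cite{et} in which cocycle superrigidity is part of
the hypothesis.

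\section{Preliminaries and statement of results}

\subsection{The space of actions}
Probability spaces are standard, identities between measurable functions hold
almost everywhere, and ``free'' means free almost everywhere. For a fixed
non-atomic $(X,\mu)$, the p.m.p.\ actions of $\Gamma$ form a closed subset of
$\Aut(X,\mu)^\Gamma$, where $\Aut(X,\mu)$ has the weak topology. The free weakly
mixing ones form a Borel set $\fwm$; see \cite{kechris10}. We write $\conj$,
$\oeq$ and $\vneq$ for the three relations on $\fwm$. The next lemma is well
known.

\begin{lemma}\label{l.analytic}
All three of $\conj$, $\oeq$, $\vneq$ are analytic.
\end{lemma}

\begin{proof}
It is a closed condition on $(T,\sigma,\sigma')$ that $T$ conjugates $\sigma$ to
$\sigma'$. It is a Borel condition that $T$ is an orbit equivalence, because a
transformation $S$ lies in the full group of a free action $\sigma$ exactly when
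$\sum_\gamma\mu\{x:Sx=\sigma(\gamma)x\}=1$.

Represent the $\II_1$ factor $M_\sigma=L^\infty(X)\rtimes_\sigma\Gamma$ on
$L^2(M_\sigma)=L^2(X)\otimes\ell^2(\Gamma)$. It is generated by the left
multiplications, and its commutant by the right multiplications, by the
canonical unitaries $u_\gamma$ and by a fixed generating sequence of projections
in $L^\infty(X)$. These operators are strongly continuous in $\sigma$. Hence
$VM_\sigma V^*=M_{\sigma'}$ is a closed condition on $(V,\sigma,\sigma')$ for
$V$ unitary, since both inclusions amount to commutation relations. Every
isomorphism $M_\sigma\to M_{\sigma'}$ preserves the trace, and so is implemented
by such a $V$.
\end{proof}

\subsection{Weak mixing and co-induction}
Weak mixing passes to factors, to countable products, and from a subgroup to the
whole group. A transformation is weakly mixing if and only if any given non-zero
power of it is. A weakly mixing action has only constant eigenfunctions, and if
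$X_1$ is weakly mixing, then every invariant function on $X_0\times X_1$ depends
only on the first coordinate.

Let $H\leq\Gamma$ act on $(Z,\zeta)$, preserving $\zeta$. The \emph{co-induced}
action of $\Gamma$ is
\[
Y=\{y\in Z^\Gamma: y(h\gamma)=h\cdot y(\gamma)\text{ for }h\in H,\
\gamma\in\Gamma\},\qquad (g\cdot y)(\gamma)=y(\gamma g).
\]
It preserves the measure under which the coordinates $y(\gamma)$, one from each
coset $H\gamma$, are independent with law $\zeta$. We use the following standard
fact (see \cite[Lemma 2.2]{ioana}).
\begin{itemize}
\item[$(*)$] A subgroup $\Lambda\leq\Gamma$ is weakly mixing on the factor of
$Y$ given by the cosets $H\gamma$ that have infinite $\Lambda$-orbit.
\end{itemize}
Indeed, some element of $\Lambda$ moves any given finite set of such cosets off
itself.

\subsection{Borel reducibility}
Let $E$ and $E'$ be equivalence relations on standard Borel spaces, and let $f$
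be a Borel map that sends $E$-related points to $E'$-related points. If the
induced map on classes is injective, then $f$ is a \emph{reduction}, and we
write $E\leq_BE'$. If it is countable-to-1, then $f$ is a \emph{countable-to-1
reduction}, and we write $E\leq_B^\N E'$.

Let $\Gr$ be the Polish space of connected graphs with vertex set $\N$, and let
$\isog$ be isomorphism on $\Gr$.

\begin{theorem}[Friedman--Stanley \cite{fs}; see also {\cite[Ch.~13]{gao}}]
\label{t.fs}
For any countable language, isomorphism of countably infinite structures is
Borel reducible to $\isog$. Moreover, $\isog$ is a complete analytic subset of
$\Gr^2$.
\end{theorem}

(To pass from arbitrary graphs to connected ones, add a vertex adjacent to all
others.) We can now state the reductions that we construct.

\begin{theorem}\label{t.red1}
If the countable group $\Gamma$ has an infinite cyclic subgroup of infinite
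index, then ${\isog}\leq_B{\conj}$.
\end{theorem}

\begin{theorem}\label{t.red2}
If the countable group $\Gamma$ contains $\F_2$, then
${\isog}\leq_B^\N{\oeq}$ and ${\isog}\leq_B^\N{\vneq}$.
\end{theorem}

By Theorem~\ref{t.fs}, both remain true with countable torsion-free abelian
groups in place of graphs. Thus Theorems \ref{t.oe} and \ref{t.red2} contain the
detailed statements \cite[Theorems 2.8 and 2.11]{et} on orbit equivalence and
von Neumann equivalence. The detailed statements on conjugacy,
\cite[Theorems 2.7 and 2.10]{et}, also allow certain torsion groups, and are
proved in \S\ref{s.torsion}.

\section{The frequencies of a measure preserving transformation}

Put $e(s)=\exp(2\pi is)$, and let $\T$ be the unit circle. The following is a
variant of the classical notion of a quasi-eigenvalue \cite{abramov}.

\begin{definition}
Let $U$ be a p.m.p.\ transformation of $X$. A measurable function
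$\lambda:X\to\R$ is a \emph{frequency} of $U$ if there are $k\geq1$ and a
measurable $f:X\to\T$ with
\[
\lambda\circ U^k=\lambda\qquad\text{and}\qquad f\circ U^k=e(\lambda)f.
\]
We then say that $f$ \emph{has frequency $\lambda$ at step $k$}.
\end{definition}

Conjugacies carry frequencies to frequencies. If $f,f'$ have frequencies
$\lambda,\lambda'$ at steps $k,k'$, then $\bar f$ has frequency $-\lambda$ at
step $k$, and $ff'$ has frequency $k'\lambda+k\lambda'$ at step $kk'$.

\begin{lemma}\label{l.freq}
Let $U=U_0\times U_1$ act on $X_0\times X_1$, with $U_1$ weakly mixing. For
$x\in X_0$ let $L(x)$ be a $\Q$-subspace of $\R$ containing $1$, such that
$L(U_0x)=L(x)$ and the relation $r\in L(x)$ is Borel. Suppose that $L^2(X_0)$
has an orthonormal basis of $\T$-valued functions, each of which has a frequency
$\lambda'$ with $\lambda'(x)\in L(x)$ a.e. Then every frequency $\lambda$ of $U$
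satisfies $\lambda(x,y)\in L(x)$ a.e.
\end{lemma}

\begin{proof}
Let $f$ have frequency $\lambda$ at step $k$. Since $U_1^k$ is weakly mixing,
$\lambda$ depends only on $x$. The set $B=\{x:\lambda(x)\notin L(x)\}$ is
$U_0^k$-invariant. Let $g$ be a basis function, with frequency $\lambda'$ as in
the statement at step $k'$, and put $m=kk'$. Then $f\bar g$ has frequency
$\nu=k'\lambda-k\lambda'$ at step $m$, and $\nu(x)\notin\Z$ for $x\in B$. For
$h\in L^\infty(X_1)$ and every $n\geq 1$, invariance of the measure gives
\[
\int_{B\times X_1}f\bar gh
=\int_{B\times X_1}f(x,y)\overline{g(x)}\,
\Big(\frac1n\sum_{j<n}e(j\nu(x))\,h(U_1^{mj}y)\Big)\,dx\,dy .
\]
Fix $x\in B$. The unitary $h\mapsto e(\nu(x))\,h\circ U_1^m$ has no non-zero
fixed vector, because $U_1^m$ is weakly mixing and $e(\nu(x))\neq1$. By the mean
ergodic theorem, the average in parentheses tends to $0$ in $L^2(X_1)$. By
dominated convergence, the left side is therefore $0$. As $g$ and $h$ were
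arbitrary, $f$ vanishes on $B\times X_1$. But $|f|=1$, so $B$ is null.
\end{proof}

\section{A family of actions with calculable frequencies}

Throughout this section $a\in\Gamma$ is an element of infinite order, and $W$ is
a p.m.p.\ $\Gamma$-space on which $a$ is weakly mixing.

\subsection{The construction}
There is a Cantor set of reals that is linearly independent over $\Q$
\cite[19.2]{kechris95}, and after rescaling it contains $1$. So we may fix a
Borel injection $\kappa:[0,1]^2\to\R\setminus\{1\}$ whose values, together with
$1$, are linearly independent over $\Q$.

Give $Z=[0,1]^\N\times\T^{\N\times\N}$ the product of the Lebesgue measures. For
$G\in\Gr$ and $t\in[0,1]^\N$, put $\theta_{mn}(t)=\kappa(t_m,t_n)$ if $mn$ is an
edge of $G$, and $\theta_{mn}(t)=0$ otherwise. Let $a$ act on $Z$ by
\[
T_G(t,z)=\big(t,\ (e(\theta_{mn}(t))\,z_{mn})_{m,n}\big).
\]
Thus the vertices receive random labels, and each edge rotates a circle by an
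angle that records the labels of its ends. Let $Y_G$ be the $\Gamma$-space
co-induced from this action of $\langle a\rangle$, and let $\sigma_G$ be the
diagonal action on
\[
X_G=Y_G\times W.
\]
A choice of coset representatives identifies $X_G$ with the non-atomic space
$Z^{\langle a\rangle\backslash\Gamma}\times W$, which does not depend on $G$. On
this space $\sigma_G(\gamma)x$ is a Borel function of $(G,x)$. Hence
$G\mapsto\sigma_G$ is Borel, by Fubini's theorem.

\subsection{Recovering the graph}
For $x=(y,w)\in X_G$ write $y(\gamma)=(t^\gamma,z^\gamma)$, and note that
$t^\gamma$ depends only on the coset $\langle a\rangle\gamma$. Let $C$ be the
set of $\gamma\in\Gamma$ for which this coset has a finite orbit under $a$. Then
$1\in C$ and $Ca=C$. Define
\[
L_G(x)=\operatorname{span}_\Q\big(\{1\}\cup
\{\theta_{mn}(t^\gamma):\gamma\in C,\ m,n\in\N\}\big).
\]
This space depends only on $y|_C$, and $L_G(a\cdot x)=L_G(x)$.

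\begin{lemma}\label{l.compute}
\textup{(1)} For $\gamma\in C$ and $m,n\in\N$, some non-zero integer multiple of
$x\mapsto\theta_{mn}(t^\gamma)$ is a frequency of $\sigma_G(a)$.

\textup{(2)} Every frequency $\lambda$ of $\sigma_G(a)$ satisfies
$\lambda(x)\in L_G(x)$ a.e.
\end{lemma}

\begin{proof}
If $\gamma\in C$, then $\gamma a^k=a^l\gamma$ for some $k\geq1$ and $l\in\Z$,
and $l\neq0$ since $a$ has infinite order. So
$(a^k\cdot y)(\gamma)=T_G^l(y(\gamma))$. At step $k$, the function
$z^\gamma_{mn}$ therefore has frequency $l\theta_{mn}(t^\gamma)$, and the
function $e(t^\gamma_m)$ has frequency $0$. This proves (1).

For (2), split $X_G=X_0\times X_1$ as an $\langle a\rangle$-space, where $X_0$
carries $y|_C$, and $X_1$ carries $y|_{\Gamma\setminus C}$ and $w$. By $(*)$ and
the assumption on $W$, $a$ is weakly mixing on $X_1$. Let $\gamma$ range over
representatives of the cosets in $C$. The finite products of integer powers of
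the functions $z^\gamma_{mn}$ and $e(t^\gamma_m)$ form an orthonormal basis of
$L^2(X_0)$, and each has a frequency with values in $L_G(x)$. Now apply
Lemma~\ref{l.freq}.
\end{proof}

\begin{theorem}\label{t.code}
For $G,G'\in\Gr$ the following are equivalent:
\begin{enumerate}
\item the graphs $G$ and $G'$ are isomorphic;
\item the actions $\sigma_G$ and $\sigma_{G'}$ are conjugate;
\item the transformations $\sigma_G(a)$ and $\sigma_{G'}(a)$ are conjugate.
\end{enumerate}
\end{theorem}

\begin{proof}
An isomorphism $G\to G'$ gives a permutation $\Psi$ of the coordinates of $Z$
that conjugates $T_G$ to $T_{G'}$. Then $(y,w)\mapsto(\Psi\circ y,w)$ conjugates
$\sigma_G$ to $\sigma_{G'}$. So (1) implies (2), which trivially implies (3).

Let $\Phi:X_G\to X_{G'}$ be a conjugacy as in (3). Part (1) of
Lemma~\ref{l.compute} for $G'$ and part (2) for $G$ show that, for a.e.\ $x$,
each of the countably many generators of $L_{G'}(\Phi x)$ lies in $L_G(x)$. By
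symmetry, $L_G(x)=L_{G'}(\Phi x)$ a.e. By the choice of $\kappa$,
\[
\kappa^{-1}(L_G(x))=\{(t^\gamma_m,t^\gamma_n):\gamma\in C,\
mn\text{ is an edge of }G\}.
\]
Almost surely, distinct pairs $(\langle a\rangle\gamma,m)$ have distinct labels
$t^\gamma_m$. So this set is the edge set of a non-empty disjoint union of
copies of $G$. As it equals $\kappa^{-1}(L_{G'}(\Phi x))$, it is also the edge
set of a disjoint union of copies of $G'$. Both graphs are connected, so they
are isomorphic.
\end{proof}

\section{A counting argument}

The next theorem takes the place of \cite[Theorem 5.1]{et}, which is proved
there by forcing.

\begin{theorem}\label{t.count}
If $E$ is an equivalence relation on a standard Borel space and
${\isog}\leq_B^\N E$, then $E$ is not Borel.
\end{theorem}

\begin{proof}
For $G_0,G_1\in\Gr$ and $r\in2^\N$, let $S(G_0,G_1,r)$ be the following
structure on $\N\times\N$. Each column $\{n\}\times\N$ is named by its own unary
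predicate, and a binary relation puts the graph $G_{r(n)}$ on that column. As
$r$ varies, these structures are all isomorphic if $G_0\isog G_1$, and they are
pairwise non-isomorphic otherwise.

By Theorem~\ref{t.fs} and the hypothesis, there is a countable-to-1 reduction
$f$ from isomorphism of structures in this language to $E$. The set
\[
\{r\in2^\N: f(S(G_0,G_1,r))\mathrel{E}f(S(G_0,G_1,0))\}
\]
is then all of $2^\N$ if $G_0\isog G_1$, and is countable otherwise. So
$G_0\isog G_1$ if and only if it has coin-tossing measure $1$. If $E$ were
Borel, this measure would be a Borel function of $(G_0,G_1)$
\cite[17.25]{kechris95}. Then $\isog$ would be Borel, contrary to
Theorem~\ref{t.fs}.
\end{proof}

\section{The three relations are not Borel}

\subsection{Conjugacy}

\begin{proof}[Proof of Theorems \ref{t.red1} and \ref{t.conj}]
Let $\langle a\rangle$ be infinite and of infinite index in $\Gamma$; such an
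$a$ exists if $\Gamma$ contains $\F_2$. Take for $W$ the Bernoulli shift
$[0,1]^\Gamma$, which is free and mixing. By $(*)$, $\Gamma$ is weakly mixing on
$Y_G$, so $\sigma_G\in\fwm$. By Theorem~\ref{t.code}, $G\mapsto\sigma_G$ reduces
$\isog$ to $\conj$. Hence $\conj$ is complete analytic, by
Lemma~\ref{l.analytic} and Theorem~\ref{t.fs}.
\end{proof}

\subsection{Orbit equivalence and von Neumann equivalence}\label{s.oe}
We now make a different choice of $W$, following Ioana \cite{ioana}. Let
$F\leq\SL_2(\Z)$ be a Schottky group of rank two, generated by high powers of
two hyperbolic matrices with no common eigenvector. Then $F$ is free, and all of
its non-trivial elements are hyperbolic. It acts on the dual group $\T^2$ of
$\Z^2$, and the characters $\chi_v$, $v\in\Z^2$, satisfy
$\chi_v\circ g^{-1}=\chi_{gv}$. As $F$ is non-amenable, the pair
$(\Z^2\rtimes F,\Z^2)$ has relative property (T):

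\begin{theorem}[Burger \cite{burger}; see {\cite[\S1.2]{ioana}}]\label{t.T}
There are a finite set $S\subset\Z^2\rtimes F$ and $\varepsilon>0$ with the
following property. If a unitary representation of $\Z^2\rtimes F$ has a unit
vector that each $s\in S$ moves by less than $\varepsilon$, then it has a
non-zero $\Z^2$-invariant vector.
\end{theorem}

Suppose that $\Gamma$ contains $\F_2$, identify that subgroup with $F$, and fix
$a\in F\setminus\{1\}$. Let $W$ be the $\Gamma$-space co-induced from the action
of $F$ on $\T^2$. The map $p:W\to\T^2$ given by $p(w)=w(1)$ is $F$-equivariant.

\begin{lemma}\label{l.W}
The element $a$ is weakly mixing on $W$, and for each $\gamma\neq1$ in $\Gamma$,
\begin{equation}\label{eq.sep}
p(\gamma\cdot w)\neq p(w)\quad\text{for a.e.\ }w.
\end{equation}
Moreover, $F$ is weakly mixing on $X_G=Y_G\times W$, and $\sigma_G\in\fwm$.
\end{lemma}

\begin{proof}
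As an $\langle a\rangle$-space, $W$ is a product indexed by the orbits of $a$ on
$F\backslash\Gamma$. The infinite orbits are covered by $(*)$. On the
coordinates in a finite orbit, some power $a^k$, $k\geq1$, acts as a product of
toral automorphisms $\gamma a^k\gamma^{-1}\in F\setminus\{1\}$. These are
hyperbolic and hence mixing. So $a$ is weakly mixing on $W$.

We have $p(\gamma\cdot w)=w(\gamma)$. If $\gamma\notin F$, this is independent
of $w(1)$. If $\gamma\in F\setminus\{1\}$, it equals $\gamma\cdot w(1)$, and
$\gamma$ has only finitely many fixed points in $\T^2$. This proves
\eqref{eq.sep}, and in particular $\sigma_G$ is free.

The stabilizer in $F$ of a coset $\langle a\rangle\gamma$ is cyclic, so it has
infinite index. By $(*)$, $F$ is weakly mixing on $Y_G$. It is also weakly
mixing on $W$, as $a\in F$. So $F$, and with it $\Gamma$, is weakly mixing on
$X_G$.
\end{proof}

Thus \S4 applies to this $W$. Put $M_G=L^\infty(X_G)\rtimes\Gamma$. For $N=\C$,
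the next theorem follows from Theorem~\ref{t.code} and
\cite[Theorem 4.7]{ioana}. The proof below is Ioana's separability argument,
finished by Connes' $2\times2$ matrix trick. We use the standard form $L^2(P)$
of a von Neumann algebra $P$ \cite[IX.1]{takesaki}. This is a $P$-bimodule,
canonically associated with $P$, in which every vector has a unique polar
decomposition $\eta=b|\eta|$ with $b\in P$ a partial isometry. For
Theorem~\ref{t.oe} only the usual $L^2$-space of a $\II_1$ factor is needed.

\begin{theorem}\label{t.sep}
Let $N$ be a factor with separable predual. Any family $(G_i)_{i\in I}$ of
pairwise non-isomorphic graphs in $\Gr$ for which the factors $M_{G_i}\vt N$ are
all isomorphic is countable.
\end{theorem}

\begin{proof}
Suppose that $I$ is uncountable. Write $X_i=X_{G_i}$, and identify all the
$M_{G_i}\vt N$ with one factor $P$. Viewing $p$ as a map on $X_i$, we get
homomorphisms
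\[
\pi_i:\Z^2\rtimes F\to\mathcal U(P),\qquad
\pi_i(v,g)=(\chi_v\circ p)\,u_g\otimes1 .
\]
Let $\sum_\gamma b_\gamma u_\gamma$, with $b_\gamma\in L^\infty(X_i)\vt N$, be
the Fourier expansion of an element that commutes with $\pi_i(\Z^2)$. Then
$(\chi_v\circ p-\chi_v\circ p\circ\gamma^{-1})\,b_\gamma=0$ for all $v$. Since
characters separate points, \eqref{eq.sep} gives $b_\gamma=0$ for $\gamma\neq1$.
Hence
\begin{equation}\label{eq.comm}
\pi_i(\Z^2)'\cap P=L^\infty(X_i)\vt N,\quad\text{whose center is }L^\infty(X_i).
\end{equation}

We first find a non-zero intertwiner. Fix a unit vector $\xi\in L^2(N)$. The
unit vector $\xi_i=1\otimes\xi\in L^2(M_{G_i})\otimes L^2(N)=L^2(P)$ commutes
with the range of $\pi_i$. As $L^2(P)$ is separable, there are $i\neq j$ with
\[
\|\xi_i-\xi_j\|<\varepsilon/2\quad\text{and}\quad
\|\pi_i(s)\xi_i-\pi_j(s)\xi_j\|<\varepsilon/2\quad\text{for all }s\in S.
\]
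For $s\in S$ it follows that
$\|\pi_i(s)\xi_j\pi_j(s)^*-\xi_j\|=\|\pi_i(s)\xi_j-\pi_j(s)\xi_j\|<\varepsilon$.
Theorem~\ref{t.T} now gives a vector $\eta\neq0$ with
$\pi_i(v)\eta\,\pi_j(v)^*=\eta$ for all $v\in\Z^2$. By uniqueness of the polar
decomposition $\eta=b|\eta|$, the non-zero element $b\in P$ satisfies
$\pi_i(v)b=b\,\pi_j(v)$ for all $v\in\Z^2$.

We next turn $b$ into a conjugacy. Let $\rho=\operatorname{diag}(\pi_i,\pi_j)$,
and let $R$ be the commutant of $\rho(\Z^2)$ in $M_2(P)$, with center
$\mathcal Z$. The diagonal matrix units $e_i,e_j$ lie in $R$; let
$z_i,z_j\in\mathcal Z$ be their central supports. Since $b$ gives a non-zero
element of $e_iRe_j$, we have $z_iz_j\neq0$. The group $F$ normalizes $\Z^2$, so
it acts on $R$ by $\operatorname{Ad}\rho$. This action fixes $e_i,e_j$, and
hence $z_i,z_j$. Multiplication by $e_i$ is an isomorphism from $\mathcal Zz_i$
onto the center of $e_iRe_i$, and likewise for $j$. So by \eqref{eq.comm} there
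are $F$-equivariant isomorphisms
\[
\mathcal Zz_i\cong L^\infty(X_i),\qquad \mathcal Zz_j\cong L^\infty(X_j).
\]
Both $F$-actions are ergodic, so the non-zero invariant projection $z_iz_j$
equals both $z_i$ and $z_j$. Thus $L^\infty(X_i)\cong L^\infty(X_j)$
equivariantly. This isomorphism preserves the measure, because its
Radon--Nikodym derivative is $F$-invariant and hence constant. In particular
$\sigma_{G_i}(a)$ and $\sigma_{G_j}(a)$ are conjugate. By Theorem~\ref{t.code},
$G_i$ and $G_j$ are isomorphic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.red2} and \ref{t.oe}]
The Borel map $G\mapsto\sigma_G\in\fwm$ sends isomorphic graphs to conjugate
actions. By Theorem~\ref{t.sep} with $N=\C$, it is a countable-to-1 reduction of
$\isog$ to $\vneq$. Since ${\conj}\subseteq{\oeq}\subseteq{\vneq}$, it is also a
countable-to-1 reduction to $\oeq$. Now apply Theorem~\ref{t.count} and
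Lemma~\ref{l.analytic}.
\end{proof}

\subsection{Isomorphism of factors}

\begin{proof}[Proof of Theorem \ref{t.factors}]
We use two basic facts about the Effros Borel structure \cite{effros,st}:
isomorphism is analytic, and the algebra generated by a sequence of operators is
a Borel function of the sequence. Take $\Gamma=F$. Let $N=\C$ for type $\II_1$,
and otherwise let $N$ be any separably acting factor of the given type. Then
$G\mapsto M_G\vt N$ is a Borel map into the factors of that type. It is a
countable-to-1 reduction of $\isog$ to isomorphism, by Theorems \ref{t.code} and
\ref{t.sep}. So Theorem~\ref{t.count} applies.
\end{proof}

\subsection{Conjugacy under a superrigidity hypothesis}\label{s.torsion}
The theorems of \S1 and \S2 are now proved. For completeness we also prove
\cite[Theorems 2.7 and 2.10]{et}, which apply to some groups with no element of
infinite order. Their hypothesis concerns cocycles, so cocycles have to appear.
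The argument condenses \cite[\S\S3--4]{et}. It is Popa's computation for
quotients of Bernoulli shifts \cite{popa}, combined with the usual untwisting by
weak mixing (compare \cite{furman}).

An extension $X\to Y$ of p.m.p.\ $Q$-spaces is \emph{weakly mixing} if $Q$ is
ergodic on $X\times_YX$. It is \emph{malleable} if the flip of $X\times_YX$ is
joined to the identity by a continuous path of $Q$-equivariant automorphisms
over $Y$.

\begin{theorem}
Let $\Delta\lhd\Lambda\leq\Gamma$ be countable groups, and put
$Q=\Lambda/\Delta$. Suppose that
\begin{enumerate}
\item $\Gamma$ acts on a countable set $I$ so that all $\Lambda$-orbits are
infinite and some $\Delta$-orbit $O$ is finite;
\item for every weakly mixing malleable extension $X\to Y$ of $Q$-spaces, each
$\T$-valued cocycle on $X$ is cohomologous to one lifted from $Y$.
\end{enumerate}
Then isomorphism of torsion-free abelian groups on $\N$ is Borel reducible to
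$\conj$, and $\conj$ is complete analytic.
\end{theorem}

\begin{proof}
Enlarge $I$ so that it contains a free $\Gamma$-orbit. Let $A$ be a torsion-free
abelian group on $\N$, with dual group $K\leq\T^\N$. Put $X=(K\times[0,1])^I$,
on which $\Gamma$ permutes the coordinates and $K$ acts by diagonal translation.
Then $\Lambda$ is weakly mixing on $X$, and the $\Gamma$-space $V_A=X/K$ is free
and weakly mixing. Isomorphic groups give conjugate actions.

Write $\partial f(\gamma,x)=f(\gamma x)/f(x)$. Call a $\T$-valued
$\Lambda$-cocycle \emph{elementary} if it has the form $\chi\,\partial f$, with
$\chi$ a character of $\Lambda$ and $f$ a $\T$-valued function. Consider the
group of $\T$-valued $\Lambda$-cocycles on $V_A$ that equal $1$ on $\Delta$,
modulo the elementary ones among them. It is a conjugacy invariant, and we show
that it is isomorphic to $A$.

\emph{Step 1: every $\Lambda$-cocycle $c$ on $X$ that equals $1$ on $\Delta$ is
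elementary.} The union $I_0$ of the finite $\Delta$-orbits is
$\Lambda$-invariant. The closure $D$ of the image of $\Delta$ in
$\operatorname{Sym}(I_0)$ is compact, is normalized by $\Lambda$, and acts
freely on the conull set of injective points of $X_0=(K\times[0,1])^{I_0}$. As
$\Delta$ is weakly mixing on the other coordinates, the $\Delta$-invariant
functions on $X$ are the functions on $X_0/D$. Normality of $\Delta$ gives
$c(\gamma,\delta x)=c(\gamma\delta,x)=c(\gamma,x)$ for $\delta\in\Delta$. So $c$
is a $Q$-cocycle on $X_0/D$.

Consider the extension $X_0^2/D\to X_0/D$ given by the second coordinate. Since
$D$ acts freely, its fibered square is $X_0^3/D$, via
$[x,x',y]\mapsto([x,y],[x',y])$, and this is ergodic. The extension is also
malleable. Indeed, take a path from the identity to the flip in the path
connected group $\Aut((K\times[0,1])^2)$, and apply it to every pair
$(x_i,x_i')$; the resulting maps commute with $\Lambda$ and $D$. Applying (2) to
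$c$, viewed as a function of the first coordinate, we get
\[
c(\gamma,x)=d(\gamma,y)\,f(\gamma x,\gamma y)/f(x,y)
\]
for some $\T$-valued $d$ and $f$. The function
$f(x,y)f(x',y')/\big(f(x,y')f(x',y)\big)$ on $X_0^4$ is then
$\Lambda$-invariant, hence constant. By Fubini's theorem,
$f(x,y)=f_1(x)f_2(y)$. So $c/\partial f_1=d\,\partial f_2$ depends on neither
$x$ nor $y$, and is a character.

\emph{Step 2: the invariant is $A$.} Let $c$ be a cocycle on $V_A$ that equals
$1$ on $\Delta$. By Step 1 it lifts to $\chi\,\partial f$ on $X$, and by weak
mixing $f$ is unique up to a constant. For $k\in K$ the function $f(kx)/f(x)$ is
$\Lambda$-invariant, so it is a constant $\alpha(k)$, and $\alpha\in\hat K=A$.
The map $c\mapsto\alpha$ is a homomorphism. Its kernel consists of the $c$ for
which $f$ descends to $V_A$, that is, of the elementary $c$. To see that it is
onto, let $\alpha\in A$ be non-trivial. It has infinite order, so it is
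uniformly distributed on $\T$, and $h(x)=\sum_{i\in O}\alpha(k_i)$ is non-zero
for a.e.\ $x=(k_i,s_i)_{i\in I}$. Then $f=h/|h|$ is $\Delta$-invariant and
satisfies $f(kx)=\alpha(k)f(x)$. So $\partial f$ descends to a cocycle on $V_A$
that equals $1$ on $\Delta$ and maps to $\alpha$.

\emph{Step 3: the construction is Borel.} The map
$x\mapsto((k_ik_j^{-1})_{i,j},(s_i)_i)$ identifies $V_A$ with the fixed Borel
$\Gamma$-space $(\T^\N)^{I\times I}\times[0,1]^I$, equipped with a non-atomic
measure $\nu_A$. This measure is continuous in $A$, because the Fourier
coefficients of the Haar measure of $K$ are. Identify the fixed space with
$[0,1]$ by a Borel bijection. The distribution function of $\nu_A$ is then an
isomorphism onto Lebesgue measure, and both it and its inverse are jointly Borel
in $A$ and the point. This gives the reduction. Finally, isomorphism of
torsion-free abelian groups on $\N$ is complete analytic by a theorem of Downey
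and Montalb\'an \cite{dm}, and so $\conj$ is too.
\end{proof}

\end{document}
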